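\documentclass[oneside]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}{\mathbf{pr}}
\newcommand{\rk}{\mathbf{R}}
\newcommand{\ark}{\widetilde{\mathbf{R}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dt}{\operatorname{det}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title[Kronecker Powers of the Determinant]{Kronecker Powers of the Determinant as Sums of Products of Linear Forms}
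\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the asymptotic tensor rank of the $n\times n$ determinant is at most $(C\log n)^n$ for an absolute constant $C$. In characteristic zero, the bounds in the literature are of the form $n^{\Theta(n)}$, while flattenings give a lower bound of roughly $2^n$. The proof rests on a short formula for dividing a polynomial by an alternant, and we show that the factor $\log n$ is optimal for this method. We use our result to bound the product rank of Cayley's first hyperdeterminant. We also show that the Laplace expansion of an $N\times N$ determinant along $m$ blocks of rows, which has about $m^N$ terms, may be replaced by an expansion with $O_m((C\log m)^N)$ terms.
\end{abstract}
\maketitle

\section{Introduction}
Given a form $f$ of degree $n$, its \emph{product rank} $\pr(f)$ is the least number of products of linear forms whose sum is $f$. If $f$ is multilinear in $n$ groups of variables and each product is required to take one factor from each group, we obtain the \emph{tensor rank} $\rk(f)\geq \pr(f)$. In this article, we study these ranks for the Kronecker powers of the determinant
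\[
\dt_n=\sum_{\sigma\in S_n}\sgn(\sigma)\, e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(n)}\in(\KK^n)^{\otimes n}.
\]

In \cite{IS}, N.~Ilten and H.~S\"u\ss{} used Fano schemes to bound the product and tensor ranks of small determinants and permanents from below. For general $n$, the tensor rank of the permanent over $\CC$ is now known to be $2^{n-1}$ \cite{glynn,HJKKS}. Much less is known about the price of inserting the signs. R.~Houston, A.~Goucher, and N.~Johnston showed that $\rk(\dt_n)$ is at most the Bell number $B_n$ \cite{HGJ}, and J.-H.~Ju, H.~Choi, and T.~Kim lowered this to $B_n-2^{n-1}+n+1$ in characteristic zero \cite{JCK}. Both bounds are $n^{n(1-o(1))}$. Exponential upper bounds are available in any fixed positive characteristic \cite{HGJ}, and the known lower bounds are only exponential, see \cite{HJK}.

Our focus is the cost per copy when many determinants are decomposed at once. For tensors $S\in V_1\otimes\cdots\otimes V_n$ and $T\in W_1\otimes\cdots\otimes W_n$, the \emph{Kronecker product} $S\boxtimes T$ is $S\otimes T$, viewed as a tensor with the $n$ factors $V_i\otimes W_i$.
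\begin{defn}[Asymptotic rank, see \cite{strassen}]
The \emph{asymptotic rank} of a tensor $T$ is
\[
\ark(T)=\lim_{k\to\infty}\rk(T^{\boxtimes k})^{1/k}.
\]
\end{defn}
\noindent Already the case $n=3$ of the determinant is of considerable interest, since $\ark(\dt_3)=3$ would imply that the exponent of matrix multiplication is two \cite{CGLV}. Flattening gives
\begin{equation}\label{eqn:lower}
\ark(\dt_n)\geq \binom{n}{\lfloor n/2\rfloor}.
\end{equation}
From above, one has the bounds on rank just mentioned, as well as bounds which hold for every tensor in $(\KK^n)^{\otimes n}$, such as those of \cite{brand}. No bound of the latter kind can go below $n^{\lfloor n/2\rfloor}$, the flattening rank of a general tensor. Our main result replaces the base $n^{\Theta(1)}$ by $\log n$:

\begin{thm}\label{thm:main}
Let $n\geq 2$ and set $t=\lceil 8\ln n\rceil$. For every $k\geq 1$,
\[
\rk(\dt_n^{\boxtimes k})\leq (132\,t)^{kn}\cdot t^{tn}.
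\]
In particular, $\ark(\dt_n)\leq (1250\ln n)^n$.
\end{thm}

Together with \eqref{eqn:lower}, this determines $\log\ark(\dt_n)$ up to a factor of order $\log\log n$. We have not tried to optimize the constants. The starting point of the proof is that the \emph{reciprocal} of a determinant can be easier to decompose than the determinant itself.

\begin{ex}[Dividing by a $2\times 2$ determinant]\label{ex:intro}
Let $\alpha,\beta$ be elements of a commutative $\KK$-algebra with $\alpha^d=\beta^d=0$. Then
\[
\frac{1}{z_1-\alpha z_2}\cdot\frac{1}{z_2-\beta z_1}=\sum_{0\leq i,j<d}\alpha^i\beta^jz_1^{j-i-1}z_2^{i-j-1}.
\]
The coefficient of $(z_1z_2)^{-1}$ on the right is
\[
\sum_i(\alpha\beta)^i=\dt\begin{pmatrix}1&-\alpha\\-\beta&1\end{pmatrix}^{-1}.
\]
Only $2d-1$ monomials in $z_1,z_2$ occur, so this coefficient is a linear combination of $2d-1$ values of the left hand side. Each such value is a function of the first row of the matrix times a function of the second row.
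\end{ex}

For $n\times n$ matrices, the same argument produces $(O(d))^n$ terms. We apply it to recover a polynomial $H$ in $n$ groups of variables from its product with an alternant $\Delta$. The recovery takes place near an $n$-tuple of special points, and it returns $H$ multiplied by the sign of the permutation in which these points are listed. Thus we obtain $\dt_n\boxtimes H$ from $\Delta H$. Since $H$ survives, it can be used to produce further copies of the determinant. The following definition isolates what is needed.

\begin{defn}[$(c,d)$-systems]\label{defn:system}
Let $c,d$ be positive integers. A \emph{$(c,d)$-system of length $n$} consists of points $p_1,\ldots,p_n\in\KK^t$ for some $t$, polynomials $g_1,\ldots,g_n\in \KK[y_1,\ldots,y_t]$, and a non-zero finite-dimensional subspace $P\subset \KK[y_1,\ldots,y_t]$, subject to the following conditions.
\begin{enumerate}
\item We have $g_a(p_a)\neq 0$ for all $a$, and $g_b(p_a)=0$ for all $b\neq a$.
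\item The space $P'=g_1P+\ldots+g_nP$ has dimension at most $c\cdot \dim P$.
\item Let $\cO_a$ be the local ring at $p_a$, and let $J_a\subset \cO_a$ be the ideal generated by the $g_b$ with $b\neq a$. Then $P\cap J_a^{d}=0$ for all $a$.
\end{enumerate}
\end{defn}

Theorem \ref{thm:main} is the combination of two statements. The first turns systems into decompositions:
\begin{thm}\label{thm:reduction}
Given a $(c,d)$-system of length $n$, for every $k\geq 1$ we have
\[
\rk(\dt_n^{\boxtimes k})\leq (11cd)^{kn}\cdot(\dim P)^n.
\]
\end{thm}

The second says that the smallest possible value of $cd$ has order $\log n$.
\begin{thm}\label{thm:systems}
Let $n\geq 2$ and $t=\lceil 8\ln n\rceil$.
\begin{enumerate}
\item There is a $(3,4t)$-system of length $n$ with $\dim P=t^t$.\label{part:exist}
\item Every $(c,d)$-system of length $n$ satisfies $c^d\geq n$, and hence $cd\geq e\ln n$.\label{part:optimal}
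\end{enumerate}
\end{thm}

The individual ingredients are classical. We use MacMahon's Master Theorem \cite{macmahon} in the form of a residue, as in \cite{good}. Passing from a coefficient to a short sum of values is the usual interpolation argument, see e.g.~\cite{bini}. Our system comes from a greedy error-correcting code \cite{gilbert}. The lower bound in Theorem \ref{thm:systems} uses G.~Petridis' proof of Pl\"unnecke's inequality \cite{petridis}, which was adapted to vector spaces by C.~Lecouvey \cite{lecouvey}.

We give two kinds of applications. Firstly, $\dt_n^{\boxtimes k}$ is, for odd $k$, Cayley's first hyperdeterminant of an array with $k+1$ indices. For $k\geq\log n$, we find that its $(n!)^k$ monomials can be replaced by $(\log n)^{O(kn)}$ products of linear forms, see Example \ref{ex:cayley}.

Secondly, we obtain short formulas for a single determinant. If the rows of an $N\times N$ matrix are divided into $m$ equal blocks, the Laplace expansion writes its determinant as a sum of $N!/((N/m)!)^m$ products of minors. More generally, consider the $m$-fold product in the exterior algebra:
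\[
\mu_{m,N}\colon \Big(\bigwedge\KK^N\Big)^{m}\to\KK,\qquad
(\omega_1,\ldots,\omega_m)\mapsto \textrm{top coefficient of }\omega_1\wedge\cdots\wedge\omega_m.
\]
This multilinear form has $m^N$ monomials, and for $m\geq 2$ its rank is at least $2^N$.

\begin{thm}\label{thm:laplace}
Let $m\geq 2$ and $t=\lceil 8\ln m\rceil$.
\begin{enumerate}
\item Let $N=mt$, and divide the rows of a generic $N\times N$ matrix into $m$ blocks of $t$ rows. Its determinant is a sum of at most $(132\,t^3)^N$ products $h_1\cdots h_m$, where $h_i$ is multilinear in the rows of the $i$th block.\label{part:small}
\item There is a constant $\gamma(m)$ such that $\rk(\mu_{m,N})\leq\gamma(m)\cdot(528\,t)^N$ for all $N$.\label{part:wedge}
\end{enumerate}
\end{thm}

By the first part, the $N\times N$ determinant is a sum of $(\log N)^{O(N)}$ products in which each factor involves a fixed set of $O(\log N)$ rows. Our results stop short of the goal of matching the permanent in two ways. We do not remove the logarithm, and Theorem \ref{thm:systems} shows that no choice of system can do so. Also, the factor $t^{tn}$ makes Theorem \ref{thm:main} uninformative for bounded $k$. This leaves the following:

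\begin{question}
In characteristic zero, is $\ark(\dt_n)\leq C^n$ for some constant $C$? Is $\pr(\dt_n)\leq(\log n)^{O(n)}$?
\end{question}

In \S\ref{sec:division} we establish the formula for division by an alternant. In \S\ref{sec:powers} we iterate it and analyze $(c,d)$-systems, proving Theorems \ref{thm:main}, \ref{thm:reduction}, and \ref{thm:systems}. Theorem \ref{thm:laplace} is proved in \S\ref{sec:laplace}, which closes with examples involving hyperdeterminants and Pfaffians.

Throughout, $\KK$ is an infinite field of any characteristic; for finite fields, see Remark \ref{rem:finite}. We write $[n]=\{1,\ldots,n\}$. For $\ba=(a_1,\ldots,a_n)\in[n]^n$, we let $\sgn(\ba)$ be the sign of $i\mapsto a_i$ if this map is a permutation, and zero otherwise.

\section{Division by Alternants}\label{sec:division}
\subsection{Preliminaries}
A \emph{restriction} of a tensor $S$ with $n$ factors is a tensor of the form $(A_1\otimes\cdots\otimes A_n)S$, where the $A_i$ are linear maps.
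\begin{defn}
We write $T\leq_r S$ if $T$ is a sum of at most $r$ restrictions of $S$.
\end{defn}

\begin{lemma}\label{lemma:basic}
Suppose that $T\leq_r S$. Then:
\begin{enumerate}
\item $\rk(T)\leq r\cdot\rk(S)$;
\item if $S\leq_{r'}S'$, then $T\leq_{rr'}S'$;
\item $U\boxtimes T\leq_r U\boxtimes S$ for every tensor $U$ with $n$ factors.
\end{enumerate}
\end{lemma}
\begin{proof}
A restriction of a tensor of rank one has rank at most one, which gives the first claim. For the second, compose the linear maps. For the third, tensor each of them with the identity on the corresponding factor of $U$.
\end{proof}

For a Laurent polynomial $F$ in $z_1,\ldots,z_n$ with coefficients in a vector space, let $\Res F$ denote the coefficient of $(z_1\cdots z_n)^{-1}$. The \emph{length} of a monomial $z_1^{v_1}\cdots z_n^{v_n}$ is $|v_1|+\ldots+|v_n|$.

\begin{lemma}\label{lemma:interpolation}
Let $d\geq 1$. There are $r\leq(11d)^n$ points $\zeta_1,\ldots,\zeta_r\in(\KK^*)^n$ and scalars $\lambda_1,\ldots,\lambda_r\in\KK$ such that
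\[
\Res F=\sum_{s=1}^r\lambda_sF(\zeta_s)
\]
for every Laurent polynomial $F$ whose monomials have length at most $n(2d-1)$.
\end{lemma}
\begin{proof}
By linearity we may assume that $F$ has coefficients in $\KK$. Let $E$ be the space of all such $F$. A monomial is determined by the signs and the absolute values of its exponents, so
\[
\dim E\leq 2^n\binom{2dn}{n}\leq(4ed)^n\leq(11d)^n.
\]
Since $\KK$ is infinite, no non-zero element of $E$ vanishes on all of $(\KK^*)^n$. Hence $E^*$ has a basis consisting of evaluations at points of $(\KK^*)^n$, and we express $\Res$ in this basis.
\end{proof}

\subsection{The reciprocal of a determinant}
Let $Y=(Y_{ib})$ be an $n\times n$ matrix of indeterminates. MacMahon's Master Theorem \cite{macmahon,good} is the identity
\begin{equation}\label{eqn:macmahon}
\sum_{v\in\NN^n}\ [z_1^{v_1}\cdots z_n^{v_n}]\ \prod_{i=1}^n\Big(\sum_{b=1}^nY_{ib}z_b\Big)^{v_i}=\frac{1}{\dt(I-Y)}
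\end{equation}
in $\ZZ[[Y_{ib}]]$. Here $0\in\NN$, and square brackets denote taking a coefficient. We may substitute nilpotent elements of any commutative ring for the $Y_{ib}$. This yields the general form of Example \ref{ex:intro}:

\begin{lemma}\label{lemma:residue}
Let $X=(x_{ib})$ be an $n\times n$ matrix over a commutative $\KK$-algebra $A$, and let $\ba\in[n]^n$. Assume that for each $i$, the entry $x_{ia_i}$ is a unit and all other entries of row $i$ are nilpotent. Then each $\ell_i=\sum_bx_{ib}z_b$ is a unit in $A[z_1^{\pm1},\ldots,z_n^{\pm1}]$, and
\[
\dt(X)\cdot\Res\frac{1}{\ell_1\cdots\ell_n}=\sgn(\ba).
\]
\end{lemma}
\begin{proof}
Multiplying a row of $X$ by a unit does not affect the statement, so we assume $x_{ia_i}=1$. Then $\ell_i$ has the inverse
\begin{equation}\label{eqn:inverse}
\frac{1}{\ell_i}=\sum_{j\geq0}z_{a_i}^{-j-1}\Big(-\sum_{b\neq a_i}x_{ib}z_b\Big)^j,
\end{equation}
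where the sum is finite by nilpotence.

Suppose first that $\ba$ is not a permutation, and choose $b\in[n]$ different from all $a_i$. The variable $z_b$ occurs in \eqref{eqn:inverse} only with non-negative exponents, so the residue is zero.

Now suppose that $\ba$ is a permutation. Reordering the rows of $X$ together with the entries of $\ba$ leaves $\ell_1\cdots\ell_n$ unchanged, and multiplies $\dt(X)$ and $\sgn(\ba)$ by the same sign. We may thus assume $a_i=i$. The matrix $Y=I-X$ then has nilpotent entries. By \eqref{eqn:inverse}, the residue is the left hand side of \eqref{eqn:macmahon}, which equals $1/\dt(X)$.
\end{proof}

\subsection{Extracting one determinant}
Fix a $(c,d)$-system of length $n$, and set $R=\KK[y_1,\ldots,y_t]$. The associated \emph{alternant} is
\[
\Delta=\sum_{\sigma\in S_n}\sgn(\sigma)\,g_{\sigma(1)}\otimes\cdots\otimes g_{\sigma(n)}\in R^{\otimes n}.
\]
Multiplication by $\Delta$ in the ring $R^{\otimes n}$ maps $P^{\otimes n}$ to $(P')^{\otimes n}$. For any finite-dimensional vector space $W$, tensoring with the identity of $W^{\otimes n}$ gives a map
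\[
(P\otimes W)^{\otimes n}\to(P'\otimes W)^{\otimes n},\qquad H\mapsto \Delta H.
\]

\begin{prop}\label{prop:division}
There is an $r\leq(11d)^n$ such that for every $W$ and every tensor $H\in(P\otimes W)^{\otimes n}$,
\[
\dt_n\boxtimes H\ \leq_r\ \Delta H.
\]
\end{prop}
\begin{proof}
For $a\in[n]$, set $Q_a=\cO_a/J_a^d$. By the third condition of Definition \ref{defn:system}, the natural map $P\to Q_a$ is injective. Choose a $\KK$-linear left inverse $\pi_a\colon Q_a\to P$.

In $Q_a$, the element $g_a$ is a unit, while any product of $d$ of the remaining $g_b$ is zero. Hence $\sum_bg_bz_b$ is invertible in $Q_a[z_1^{\pm1},\ldots,z_n^{\pm1}]$, with inverse
\[
u_a(z)=\sum_{j=0}^{d-1}(g_az_a)^{-j-1}\Big(-\sum_{b\neq a}g_bz_b\Big)^j.
\]
All monomials of $u_a(z)$ have length at most $2d-1$. We define a linear map whose entries are Laurent polynomials in $z$:
\[
T(z)\colon P'\to\KK^n\otimes P,\qquad f\mapsto\sum_{a=1}^ne_a\otimes\pi_a\big(u_a(z)f\big).
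\]
We claim that for all $H\in P^{\otimes n}$,
\begin{equation}\label{eqn:key}
\Res\ T(z)^{\otimes n}(\Delta H)=\dt_n\boxtimes H.
\end{equation}

To see this, we compare the coefficients of $e_{a_1}\otimes\cdots\otimes e_{a_n}$ for each $\ba\in[n]^n$. Consider the commutative algebra $A=Q_{a_1}\otimes\cdots\otimes Q_{a_n}$ and the ring homomorphism $R^{\otimes n}\to A$. Let $\overline H\in A$ be the image of $H$. Let $x_{ib}\in A$ be the image of $1\otimes\cdots\otimes g_b\otimes\cdots\otimes1$, with $g_b$ in position $i$. The matrix $X=(x_{ib})$ satisfies the hypotheses of Lemma \ref{lemma:residue}. Moreover, the image of $\Delta$ is $\dt(X)$, and
\[
u_{a_1}(z)\otimes\cdots\otimes u_{a_n}(z)=\frac{1}{\ell_1\cdots\ell_n}.
\]
The coefficient on the left hand side of \eqref{eqn:key} is therefore
\begin{align*}
(\pi_{a_1}\otimes\cdots\otimes\pi_{a_n})\Big(\overline H\cdot\dt(X)\cdot\Res\frac{1}{\ell_1\cdots\ell_n}\Big)
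&=\sgn(\ba)\cdot(\pi_{a_1}\otimes\cdots\otimes\pi_{a_n})(\overline H)\\
&=\sgn(\ba)\cdot H.
\end{align*}
This is also the coefficient on the right hand side, proving the claim.

The monomials of $T(z)^{\otimes n}$ have length at most $n(2d-1)$. By Lemma \ref{lemma:interpolation}, Equation \eqref{eqn:key} becomes
\begin{equation}\label{eqn:sum}
\dt_n\boxtimes H=\sum_{s=1}^r\lambda_s\,T(\zeta_s)^{\otimes n}(\Delta H)
\end{equation}
with $r\leq(11d)^n$. Neither $\lambda_s$ nor $T(\zeta_s)$ depends on $H$, so this is an identity between linear maps on $P^{\otimes n}$. After tensoring it with the identity of $W^{\otimes n}$, we see that \eqref{eqn:sum} holds for all $H\in(P\otimes W)^{\otimes n}$, with $T(\zeta_s)\otimes\mathrm{id}_W$ in place of $T(\zeta_s)$. Each summand is a restriction of $\Delta H$.
\end{proof}

\begin{rem}
Each factor of $\dt_n\boxtimes H$ is $n$ times as large as the corresponding factor of $H$. Each factor of $\Delta H$ is at most $c$ times as large. This is the source of our savings.
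\end{rem}

\section{Kronecker Powers and Systems}\label{sec:powers}
\subsection{Main results}
Since the tensor $H$ in Proposition \ref{prop:division} is arbitrary, the proposition may be iterated.

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Set $V_j=P\otimes\KK^{c^j}$. As $\dim P'\leq c\cdot\dim P$, we may choose injective linear maps
\[
\iota_j\colon P'\otimes\KK^{c^j}\to V_{j+1}.
\]
Let $H_0\in V_0^{\otimes n}$ be any tensor of rank one, and define inductively
\[
H_{j+1}=\iota_j^{\otimes n}(\Delta H_j)\in V_{j+1}^{\otimes n}.
\]
Since $\iota_j$ has a left inverse, $\Delta H_j$ is a restriction of $H_{j+1}$. Proposition \ref{prop:division} thus gives $\dt_n\boxtimes H_j\leq_rH_{j+1}$ with $r\leq(11d)^n$. By Lemma \ref{lemma:basic},
\[
\dt_n^{\boxtimes k}\ \leq_1\ \dt_n^{\boxtimes k}\boxtimes H_0\ \leq_r\ \dt_n^{\boxtimes(k-1)}\boxtimes H_1\ \leq_r\ \cdots\ \leq_r\ H_k.
\]
Expanding $H_k$ in a basis, we conclude that
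\[
\rk(\dt_n^{\boxtimes k})\leq r^k\cdot\rk(H_k)\leq(11d)^{kn}\cdot(c^k\dim P)^n.\qedhere
\]
\end{proof}

The most obvious system gives nothing new:
\begin{ex}[One variable]\label{ex:lagrange}
Take distinct points $p_1,\ldots,p_n\in\KK$, let the $g_a$ be their Lagrange polynomials, and let $P$ consist of the polynomials of degree less than $n$. Then $\Delta$ is a multiple of the Vandermonde determinant, $\dim P'=2n-1$, and $J_a$ is the maximal ideal of $\cO_a$. This is a $(2,n)$-system, and the resulting bound $(22n)^n$ is worse than $n!$.
\end{ex}

To lower $d$, we use many variables, so that $P$ consists of polynomials of small degree. We also arrange that $g_b$ vanishes to high order at $p_a$.

\begin{proof}[Proof of Theorem \ref{thm:systems}(\ref{part:exist})]
We first choose $p_1,\ldots,p_n\in\{0,1\}^t\subset\KK^t$ such that any two of them differ in more than $t/4$ coordinates. By Hoeffding's inequality \cite{hoeffding}, a sum of $t$ independent uniform bits is at most $t/2-\epsilon t$ with probability at most $e^{-2\epsilon^2t}$. The points of $\{0,1\}^t$ differing from a given one in at most $t/4$ coordinates thus make up a proportion of at most $e^{-t/8}\leq1/n$. Fewer than $n$ such sets cannot cover $\{0,1\}^t$, so the $p_a$ may be chosen one after the other.

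Writing $p_a=(p_{a1},\ldots,p_{at})$, set
\[
g_a=\prod_{s:\,p_{as}=1}y_s\ \cdot\prod_{s:\,p_{as}=0}(1-y_s).
\]
Then $g_a(p_a)=1$. For $b\neq a$, one factor of $g_b$ vanishes at $p_a$ for each coordinate in which $p_a$ and $p_b$ differ. Hence $g_b$ vanishes at $p_a$ to order greater than $t/4$. In particular, the first condition of Definition \ref{defn:system} holds.

Let $P$ be the space of polynomials of degree at most $t-1$ in each variable, so that $\dim P=t^t$. Elements of $P'$ have degree at most $t$ in each variable. Thus
\[
\dim P'\leq(t+1)^t\leq3\cdot t^t,
\]
which is the second condition.

Finally, every element of $J_a^{4t}$ vanishes at $p_a$ to order at least $t^2$. A non-zero element of $P$ has total degree less than $t^2$, so it cannot vanish to this order at any point. This gives the third condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:reduction} to the system just constructed, for which $11cd=132\,t$ and $\dim P=t^t$. Taking $k$th roots gives $\ark(\dt_n)\leq(132\,t)^n$. For $n\geq2$ we have $t\leq8\ln n+1\leq9.45\ln n$, so $132\,t\leq1250\ln n$.
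\end{proof}

\begin{rem}\label{rem:finite}
The bound on $\ark(\dt_n)$ also holds over a finite field $\mathbb{F}$. Indeed, our system and the maps $\pi_a$ may be defined over $\mathbb{F}$. The points and scalars of Lemma \ref{lemma:interpolation}, chosen in $\overline{\mathbb{F}}$, lie in an extension of some finite degree $\delta$ which does not depend on $k$. Expanding the vectors of a decomposition in a basis of this extension and projecting to $\mathbb{F}$ multiplies the number of terms by at most $\delta^n$. This factor disappears upon taking $k$th roots.
\end{rem}

\subsection{Optimality}
We now show that our system is best possible up to a constant factor. For subspaces $X,Y$ of a commutative algebra, $XY$ denotes the span of all products $xy$ with $x\in X$ and $y\in Y$. The next lemma is the linear form of Pl\"unnecke's inequality \cite{petridis,lecouvey}; we include its short proof.

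\begin{lemma}\label{lemma:petridis}
Let $G$ and $P\neq0$ be finite-dimensional subspaces of a commutative algebra with $\dim GP\leq c\cdot\dim P$. Then there is a non-zero subspace $P_0\subset P$ such that $\dim G^jP_0\leq c^j\dim P_0$ for all $j\geq1$.
\end{lemma}
\begin{proof}
Choose $0\neq P_0\subset P$ minimizing $c_0=\dim GP_0/\dim P_0$. Then $c_0\leq c$, and $\dim GY\geq c_0\dim Y$ for every subspace $Y\subset P_0$. It suffices to show that
\[
\dim XGP_0\leq c_0\dim XP_0
\]
for every finite-dimensional subspace $X$, since we may then take $X$ to be the successive powers of $G$.

We induct on $\dim X$, the case $X=0$ being clear. Let $X'=X+\KK x$, and set $Y=\{f\in P_0\ |\ xf\in XP_0\}$. Multiplication by $x$ induces surjections
\[
P_0\to X'P_0/XP_0,\qquad GP_0\to X'GP_0/XGP_0.
\]
The kernel of the first is $Y$, and the kernel of the second contains $GY$. Therefore
\begin{align*}
\dim X'GP_0&\leq\dim XGP_0+\dim GP_0-\dim GY\\
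&\leq c_0(\dim XP_0+\dim P_0-\dim Y)=c_0\dim X'P_0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}(\ref{part:optimal})]
Let $G$ be the span of $g_1,\ldots,g_n$, and take $P_0\subset P$ as in Lemma \ref{lemma:petridis}. Consider the linear map
\[
P_0^{\oplus n}\to G^dP_0,\qquad(f_1,\ldots,f_n)\mapsto g_1^df_1+\ldots+g_n^df_n.
\]
If $(f_1,\ldots,f_n)$ is in the kernel, then $g_a^df_a\in J_a^d$ for each $a$. As $g_a$ is a unit in $\cO_a$, we obtain $f_a\in P\cap J_a^d=0$. The map is thus injective, and
\[
n\cdot\dim P_0\leq\dim G^dP_0\leq c^d\dim P_0.
\]
Hence $c^d\geq n$. Since $c\geq e\ln c$, it follows that $cd\geq e\ln n$.
\end{proof}

\section{Laplace Expansions and Product Rank}\label{sec:laplace}
\subsection{Shortening the Laplace expansion}
As a multilinear form, $\dt_n^{\boxtimes k}$ is
\[
f_{n,k}=\sum_{\sigma_1,\ldots,\sigma_k\in S_n}\sgn(\sigma_1)\cdots\sgn(\sigma_k)\prod_{i=1}^nx_{i,\sigma_1(i),\ldots,\sigma_k(i)},
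\]
where the $i$th group of variables consists of those with first index $i$.

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
For the first part, let $X$ be the generic $N\times N$ matrix. Index its rows by pairs $(i,j)\in[m]\times[t]$, where $i$ is the number of the block. We take the ordinary Laplace expansion in the transverse direction, that is, along the $t$ sets of rows $[m]\times\{j\}$. It has at most $t^N$ terms, each of the form
\begin{equation}\label{eqn:term}
\pm\prod_{j=1}^t\dt\big(X_{(i,j),\,s_j(b)}\big)_{i,b\in[m]}
\end{equation}
for certain column indices $s_j(1),\ldots,s_j(m)$. Up to sign, \eqref{eqn:term} is obtained from $f_{m,t}$ by the substitution
\[
x_{i,b_1,\ldots,b_t}\mapsto\prod_{j=1}^tX_{(i,j),\,s_j(b_j)}.
\]
This takes a linear form in the $i$th group of variables to a form which is multilinear in the rows of the $i$th block. By Theorem \ref{thm:main}, each term \eqref{eqn:term} is thus a sum of at most $(132\,t)^Nt^N$ products of the required kind. In total we obtain at most $(132\,t^3)^N$ products.

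For the second part, first assume that $N=mq$. We use the standard basis $\{e_S\}_{S\subset[N]}$ of the exterior algebra. The value $\mu_{m,N}(e_{S_1},\ldots,e_{S_m})$ is zero unless the sets $S_i$ partition $[N]$. In that case it is the sign $\sgn(S_1,\ldots,S_m)$ of the sequence which lists the elements of $S_1$ in increasing order, then those of $S_2$, and so on.

Divide $[N]$ into consecutive intervals $I_1,\ldots,I_q$ of size $m$. The \emph{profile} of a partition $(S_1,\ldots,S_m)$ is the tuple $\kappa=(\kappa_1,\ldots,\kappa_q)$, where
\[
\kappa_j=\big(|S_1\cap I_j|,\ldots,|S_m\cap I_j|\big).
\]
Each $\kappa_j$ belongs to the set $\Lambda$ of vectors in $\NN^m$ with sum $m$, and $|\Lambda|=\binom{2m-1}{m}\leq4^m$. Sorting monomials by their profile writes $\mu_{m,N}$ as a sum of at most $4^N$ forms $\mu_\kappa$.

The number of inversions between elements of different intervals depends only on the profile. Hence there is a sign $\epsilon(\kappa)$ such that
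\begin{equation}\label{eqn:signs}
\sgn(S_1,\ldots,S_m)=\epsilon(\kappa)\prod_{j=1}^q\sgn(S_1\cap I_j,\ldots,S_m\cap I_j)
\end{equation}
for all partitions with profile $\kappa$. For $\lambda\in\Lambda$, let $D_\lambda$ denote $\dt_m$ with its factors merged into $m$ consecutive groups of sizes $\lambda_1,\ldots,\lambda_m$; an empty group contributes the factor $\KK$. Equation \eqref{eqn:signs} shows that $\mu_\kappa$ is a restriction of $D_{\kappa_1}\boxtimes\cdots\boxtimes D_{\kappa_q}$. Explicitly, identify each $I_j$ with $[m]$. In the $i$th argument, send $e_S$ to the basis vector given by the increasing lists of $S\cap I_1,\ldots,S\cap I_q$ if these sets have the sizes prescribed by $\kappa$, and to zero otherwise. Then multiply by $\epsilon(\kappa)$.

Merging factors commutes with Kronecker powers and does not increase rank. If $\lambda$ occurs $q_\lambda$ times in $\kappa$, then $\sum_\lambda q_\lambda=q$, and Theorem \ref{thm:main} gives
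\[
\rk(\mu_\kappa)\leq\prod_{\lambda\in\Lambda}\rk\big(\dt_m^{\boxtimes q_\lambda}\big)\leq(132\,t)^N\cdot t^{tm4^m}.
\]
Summing over $\kappa$, we obtain $\rk(\mu_{m,N})\leq t^{tm4^m}(528\,t)^N$.

For arbitrary $N$, let $N'<N+m$ be the least multiple of $m$ with $N'\geq N$. Replacing $\omega_m$ by $\omega_m\wedge e_{N+1}\wedge\cdots\wedge e_{N'}$ exhibits $\mu_{m,N}$ as a restriction of $\mu_{m,N'}$. The claim follows with $\gamma(m)=(528\,t)^m\,t^{tm4^m}$.
\end{proof}

\subsection{Examples}

\begin{ex}[Cayley's first hyperdeterminant]\label{ex:cayley}
For odd $k$, the form $f_{n,k}$ is Cayley's first hyperdeterminant of an $n\times\cdots\times n$ array with $k+1$ indices. It has $(n!)^k$ monomials. With $t=\lceil8\ln n\rceil$, Theorem \ref{thm:main} yields, for $k$ of either parity,
\[
\pr(f_{n,k})\leq\rk(f_{n,k})\leq
\begin{cases}
(132\,t^2)^{kn}&k\geq t,\\
(359\,t)^{kn}&k\geq t\ln t.
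\end{cases}
\]

For a lower bound we use partial derivatives, following \cite{NW}. Let $s=\lfloor n/2\rfloor$. Differentiating $f_{n,k}$ once in each of the first $s$ groups of variables produces a space of dimension $\binom ns^k$, the rank of the corresponding flattening. The derivatives of order $s$ of a product of $n$ linear forms span a space of dimension at most $\binom ns$. Hence $\pr(f_{n,k})\geq\binom ns^{k-1}$. As $n\to\infty$ with $k\geq t\ln t$, we conclude that
\[
\ln2-o(1)\ \leq\ \frac{\ln\pr(f_{n,k})}{kn}\ \leq\ \ln\ln n+O(1).
\]
The defining formula, or the $k$th power of the formula in \cite{HGJ}, only gives $(1-o(1))\ln n$ on the right.
\end{ex}

\begin{ex}[Laplace expansion with a fixed number of blocks]
Divide the rows of an $N\times N$ matrix into $m$ consecutive blocks of any sizes, and let $\omega_i$ be the wedge product of the rows in the $i$th block. The determinant is $\mu_{m,N}(\omega_1,\ldots,\omega_m)$. By Theorem \ref{thm:laplace}(\ref{part:wedge}), it is a sum of at most $\gamma(m)(528\,t)^N$ products whose $i$th factor is a linear combination of the maximal minors of the $i$th block. Here $t=\lceil8\ln m\rceil$. For equal blocks and fixed $m$, the classical expansion has $m^{N-o(N)}$ terms.
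\end{ex}

\begin{ex}[Pfaffians and determinants of sums]
Let $N$ be even. For a skew-symmetric $N\times N$ matrix $A$ with zero diagonal, set $\omega(A)=\sum_S\Pf(A_S)e_S$, where $A_S$ ranges over the principal submatrices of even size. Repeated use of the formula for the Pfaffian of a sum of two matrices \cite{stembridge} gives
\[
\Pf(A_1+\ldots+A_m)=\mu_{m,N}\big(\omega(A_1),\ldots,\omega(A_m)\big).
\]
Thus $\Pf(A_1+\ldots+A_m)$ is a sum of at most $\gamma(m)(528\,t)^N$ products of polynomials $h_1(A_1)\cdots h_m(A_m)$, again with $t=\lceil8\ln m\rceil$.

Up to a fixed sign, the determinant of an $N\times N$ matrix $X$ is the Pfaffian of the $2N\times2N$ matrix with off-diagonal blocks $X$ and $-X^{\mathrm{tr}}$. So for every $N$, the polynomial $\dt(X_1+\ldots+X_m)$ is a sum of at most $\gamma(m)(528\,t)^{2N}$ such products. Its expansion in the minors of the $X_i$ has $m^{2N-o(N)}$ terms for fixed $m$.
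\end{ex}

\begin{thebibliography}{BCK{\etalchar{+}}26}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BCK+26]{brand}
C.~Brand, R.~Curticapean, P.~Kaski, B.~Li, I.~Orzel, T.~Seppelt, and J.~Wang, \emph{Beyond bilinear complexity: What works and what breaks with many modes?}, arXiv:2602.11975 (2026).

\bibitem[Bin80]{bini}
D.~Bini, \emph{Relations between exact and approximate bilinear algorithms. Applications}, Calcolo \textbf{17} (1980), 87--97.

\bibitem[CGLV22]{CGLV}
A.~Conner, F.~Gesmundo, J.~M. Landsberg, and E.~Ventura, \emph{Kronecker powers of tensors and Strassen's laser method}, Comput. Complexity \textbf{31} (2022), Paper No.~1.

\bibitem[Gil52]{gilbert}
E.~N. Gilbert, \emph{A comparison of signalling alphabets}, Bell System Tech. J. \textbf{31} (1952), 504--522.

\bibitem[Gly10]{glynn}
D.~G. Glynn, \emph{The permanent of a square matrix}, European J. Combin. \textbf{31} (2010), 1887--1891.

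\bibitem[Goo62]{good}
I.~J. Good, \emph{A short proof of MacMahon's `Master Theorem'}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 160.

\bibitem[HGJ24]{HGJ}
R.~Houston, A.~P. Goucher, and N.~Johnston, \emph{A new formula for the determinant and bounds on its tensor and Waring ranks}, arXiv:2301.06586 (2024).

\bibitem[HJK25]{HJK}
J.~I. Han, J.-H. Ju, and Y.~Kim, \emph{Recursive Koszul flattenings of determinant and permanent tensors}, preprint (2025).

\bibitem[HJK+26]{HJKKS}
K.~Han, J.-H. Ju, T.~Kim, Y.~Kim, and S.~Sim, \emph{Ranks of monomials and elementary symmetric polynomials}, arXiv:2612.34894 (2026).

\bibitem[Hoe63]{hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[IS16]{IS}
N.~Ilten and H.~S\"u\ss, \emph{Fano schemes for generic sums of products of linear forms}, arXiv:1610.06770 (2016).

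\bibitem[JCK26]{JCK}
J.-H. Ju, H.~Choi, and T.~Kim, \emph{Improved upper bounds for the rank of the determinant tensor via Glynn's formula}, arXiv:2610.18394 (2026).

\bibitem[Lec11]{lecouvey}
C.~Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, arXiv:1109.0134 (2011).

\bibitem[Mac15]{macmahon}
P.~A. MacMahon, \emph{Combinatory analysis}, vol.~1, Cambridge University Press, 1915.

\bibitem[NW97]{NW}
N.~Nisan and A.~Wigderson, \emph{Lower bounds on arithmetic circuits via partial derivatives}, Comput. Complexity \textbf{6} (1997), 217--234.

\bibitem[Pet11]{petridis}
G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, arXiv:1101.3507 (2011).

\bibitem[Ste90]{stembridge}
J.~R. Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. \textbf{83} (1990), 96--131.

\bibitem[Str88]{strassen}
V.~Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. \textbf{384} (1988), 102--152.

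\end{thebibliography}
\end{document}
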